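# A dichotomy for unique constraint satisfaction on all finite domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite constraint language over any finite domain, deciding whether an instance has a unique solution is either in P or coNP-hard. The same holds for "exactly $k$ solutions", for every fixed $k$. Deciding whether there are at least $k$ solutions, or whether there is a solution besides $k$ given ones, is in P or NP-complete. The boundary is an explicit, decidable condition. We also give a Galois connection for primitive positive definitions with uniqueness quantification, answering a question of Lagerkvist and Nordh.

## 1. Introduction

A *template* $A$ is a finite structure with finitely many relations, of arities between $1$ and $r$. An *instance* is a finite structure $I$ of the same signature. Its elements are *variables*, its tuples are *constraints*, and a *solution* is a homomorphism $I\to A$. For fixed $k\ge1$ we consider three problems.

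- $\mathrm{Exact}_k(A)$: does $I$ have exactly $k$ solutions?
- $\mathrm{AtLeast}_k(A)$: does $I$ have at least $k$ solutions?
- $\mathrm{Another}_k(A)$: given $I$ and $k$ distinct solutions, is there one more?

Thus $\mathrm{AtLeast}_1(A)$ is $\mathrm{CSP}(A)$, and $\mathrm{Exact}_1(A)$ is the *unique CSP*.

### Previous results

Bulatov [3] and Zhuk [13] classified $\mathrm{CSP}(A)$. Juban [8] classified the unique CSP on the Boolean domain. Lagerkvist and Nordh [10] reproved Juban's theorem using uniqueness quantification. They also settled two cases on larger domains: the problem is US-complete if all polymorphisms are projections, and coNP-complete if the polymorphisms are generated by one constant.

Enumeration algorithms such as those of [11] give sufficient conditions for tractability. The counting dichotomy [2] has a different boundary: counting is hard for 2-SAT, while uniqueness is easy. To my knowledge, no classification of the unique CSP was known even for three-element domains.

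One obstacle is that polymorphisms do not determine the answer. On $\{0,1,2,3\}$, let $\Gamma_1$ consist of the unary relation $\{2,3\}$ and all $R\subseteq\{0,1\}^3$. Let $\Gamma_2$ consist of the relations $R\times\{2,3\}$. The two languages have the same polymorphisms, and $\Gamma_1$ expresses Unique 3-SAT. Yet no nonempty instance of $\Gamma_2$ has a unique solution, because $2$ and $3$ can be exchanged.

### The criterion

A *marked instance* is an instance $J$ with a $k$-tuple $o$ of variables, repetitions allowed. A *morphism* is a homomorphism preserving the marks. The *trace* of a solution $\sigma$ is $\sigma(o)\in A^k$.

Fix distinct tuples $c_1,\dots,c_k\in A^k$. A marked instance is a **gadget** for $c=(c_1,\dots,c_k)$ if each $c_i$ is the trace of exactly one solution, denoted $s_i$. All other solutions are called **new**. The following is immediate.

**(G)** Suppose every $c_i$ is a trace in $J$, and the variables of $J$ are covered by images of morphisms from gadgets. Then $J$ is a gadget.

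Let $a\in A^k\setminus\{c_1,\dots,c_k\}$. In the power $A^{k+n}$, mark the elements
$$o_j=(c_1[j],\dots,c_k[j],a[j],\dots,a[j]),\qquad j=1,\dots,k.$$
The first $k$ projections have traces $c_1,\dots,c_k$, and the others have trace $a$. The marks alone induce a gadget. By (G) there is therefore a largest induced substructure that is a gadget. Call it $N_n(a)$. Again by (G):

**(U)** If solutions $\sigma_1,\dots,\sigma_n$ of a gadget $J$ have trace $a$, then $(s_1,\dots,s_k,\sigma_1,\dots,\sigma_n)$ is a morphism $J\to N_n(a)$.

> **Condition $S_k$.** For all distinct $c_1,\dots,c_k,a\in A^k$, the gadget $N_4(a)$ has a new solution $w$ such that
> $$w(u,x,y,z,x)=w(u,y,x,y,z)\quad\text{for all }(u,x,y,z)\in N_3(a),\ u\in A^k.$$

Both arguments of $w$ lie in $N_4(a)$ by (U). The condition can be decided by exhaustive search.

### New results

**Theorem 1.** *Let $A$ be any template and $k\ge 1$.*

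1. *If $S_k$ holds, then $\mathrm{Exact}_k(A)$ and $\mathrm{Another}_k(A)$ are in P.*
2. *Otherwise $\mathrm{Exact}_k(A)$ is coNP-hard, $\mathrm{Another}_k(A)$ is NP-complete, and $\mathrm{AtLeast}_m(A)$ is NP-complete for every $m>k$.*

**Corollary 2.** *For every $A$ and $m$, $\mathrm{AtLeast}_m(A)$ is in P or NP-complete.*

*Proof.* If $\mathrm{CSP}(A)$ is NP-complete and $|A|\ge2$, add isolated variables. If $S_k$ fails for some $k<m$, use Theorem 1(2). Otherwise we can test in polynomial time for exactly $0,1,\dots,m-1$ solutions. ∎

Hardness is under many-one reductions. Since $\mathrm{Exact}_k(A)\in\mathrm P^{\mathrm{NP}}$, the classification is complete up to polynomial-time Turing reductions. I do not determine which hard cases are coNP-complete and which are US-complete. The Galois connection is Theorem 14.

### Results used

A *Siggers operation* is an idempotent operation satisfying $w(x,y,z,x)=w(y,x,y,z)$. We use three known facts.

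- **(K1)** A template with a Siggers polymorphism has its CSP in P [3, 13].
- **(K2)** If all polymorphisms of a template are idempotent and none is Siggers, then its CSP is NP-complete [5, 9, 12].
- **(K3)** A finite idempotent algebra with a Maltsev operation, $\mu(x,y,y)=\mu(y,y,x)=x$, has a Siggers term operation [9].

The relaxation in Section 2 draws on minion tests [1, 6] and singleton algorithms [14]. Section 3 uses the product construction for multi-sorted CSPs [4]. The main step is Section 4, whose use of a minimal retract is inspired by tame congruence theory [7].

## 2. A relaxation

Fix $A$ and $k$, and put $\lambda=|A|^k$. Let $\mathcal V$ be the variety generated by all algebras that consist of a Siggers operation on at most $\lambda^\lambda$ elements. Let $F(X)$ be its free algebra on $X$. Since $\mathcal V$ is finitely generated, $F(X)$ is finite when $X$ is. Every function $X\to Y$ induces a homomorphism $F(X)\to F(Y)$.

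Let $I$ have variable set $V$. A *system $H$ of level $\ell$* assigns to each $U\subseteq V$ with $|U|\le r+\ell$ a nonempty finite set $H_U$ of functions with domain $U$. For $U'\subseteq U$, restriction must map $H_U$ onto $H_{U'}$. The values may lie in arbitrary sets, and $H_x$ denotes the set of values at $x$.

For $h\in H_W$ with $|W|\le\ell$, *conditioning* gives a system of level $\ell-|W|$:
$$(H|h)_U=\{g|_U: g\in H_{U\cup W},\ g|_W=h\}.$$

A *certificate* for $H$ is a family of elements $\varphi_U\in F(H_U)$, for $|U|\le r$, compatible with the homomorphisms induced by restriction. A system of level $\ell$ is *$\ell$-consistent* if $H|h$ has a certificate for every $h\in H_W$ with $|W|\le\ell$. It is an **$\ell$-pseudo-solution** if, in addition, all its members are partial solutions of $I$.

We identify a solution with the system of its restrictions, which is a pseudo-solution of every level.

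**Lemma 3.** *Finite unions and products of $\ell$-consistent systems are $\ell$-consistent. So are their images under variable-wise functions $(g_x)_{x\in V}$. Conditioning on one variable gives an $(\ell-1)$-consistent system.*

*Proof.* Certificates push forward along inclusions and variable-wise functions. This handles unions. It also handles images, since $g(H|h)\subseteq g(H)|g(h)$.

For products, take $\varphi\in F(X)$ and $\psi\in F(Y)$. Define $\varphi\otimes\psi\in F(X\times Y)$ by substituting, for each $x$ in $\varphi$, the term $\psi$ with each $y$ renamed $(x,y)$. This is well defined and commutes with functions on $X$ and on $Y$. It therefore combines two certificates into one for the product.

The last statement follows from $(H|h)|h'=H|(h\cup h')$. ∎

**Lemma 4.** *Suppose $H$ has a certificate and $H_x\subseteq Q_x\in\mathcal V$ for all $x$. Then there is $t\in\prod_xQ_x$ such that, whenever $|U|\le r$, the restriction $t|_U$ lies in the subalgebra of $\prod_{x\in U}Q_x$ generated by $H_U$.*

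*Proof.* Evaluate each $\varphi_U$ in $\prod_{x\in U}Q_x$. The results agree under restriction. ∎

**Lemma 5.** *Given an instance of $A$ and prescribed values for some variables, one can compute in polynomial time the greatest 2-pseudo-solution taking only those values there, or find that none exists.*

*Proof.* Start with all partial solutions on at most $r+2$ variables that respect the prescription. Delete members until the restriction conditions hold. Then delete any $h$ on at most two variables for which $H|h$ has no certificate, and repeat. Stop if some $H_U$ becomes empty. No member of a pseudo-solution respecting the prescription is ever deleted.

It remains to test for certificates. Each $F(H_U)$ with $|U|\le r$ is a subalgebra of the fixed finite algebra $F(\bigcup_{j\le r}A^j)$. The graphs of the restriction homomorphisms are invariant relations of that algebra. So the test is a CSP covered by (K1). ∎

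## 3. Gadgets: hardness and rounding

Fix $c$ and $a$. For $u\in A^k$ and nonempty $S\subseteq A$, call $(u,S)$ **coherent** for $(c,a)$ if some gadget has a variable $v$ such that

- $(s_1(v),\dots,s_k(v))=u$, and
- every $b\in S$ equals $\sigma(v)$ for some solution $\sigma$ of trace $a$.

For example, if $(u,b_1,\dots,b_n)\in N_n(a)$, then $(u,\{b_1,\dots,b_n\})$ is coherent.

On tuples outside $\{c_1,\dots,c_k\}$, write $a_1\to a_2$ if there is a morphism $N_1(a_1)\to N_1(a_2)$. This is a finite preorder. Choose $a'$ such that $a\to a'$ and such that $a'\to a''$ always implies $a''\to a'$.

Let $B$ be a smallest retract of the marked instance $N_1(a')$. Then $B$ is a gadget, every morphism $B\to B$ is an automorphism, and there is a morphism $g:N_1(a)\to B$.

An *extension* is a gadget $J$ with a morphism $\iota:B\to J$. A *retraction* of it is a morphism $\rho:J\to B$ with $\rho\iota=\mathrm{id}$. The first $k$ coordinates of a retraction are necessarily $s_1,\dots,s_k$. Its last coordinate is a new solution, of trace $a'$.

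**Lemma 6.** *An extension has a new solution if and only if it has a retraction.*

*Proof.* A new solution of trace $a''$ gives morphisms $N_1(a')\to B\to J\to N_1(a'')$. Hence $a''\to a'$, and we obtain a morphism $J\to B$. Its composite with $\iota$ is an automorphism of $B$, and composing with the inverse gives a retraction. The converse was noted above. ∎

A *list* is a nonempty set of the form
$$E(J,v)=\{\rho(v):\rho\text{ is a retraction of the extension }J\}\subseteq B.$$
Singletons are lists: take $J=B$. All elements of a list have the same first $k$ coordinates, so lists have at most $|A|$ elements.

**(L)** *If $(u,S)$ is coherent, then $\{g(u,b):b\in S\}$ is contained in a list.*

To see this, glue the witnessing gadget to $B$ along the marks. The result is an extension by (G). For each $\sigma$ of trace $a$, the morphisms $g\circ(s_1,\dots,s_k,\sigma)$ and $\mathrm{id}_B$ combine to a retraction.

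Say that *the lists are Siggers* if each list carries a Siggers operation so that $R\cap(E_1\times\dots\times E_j)$ is closed under the coordinatewise operation, for every relation $R$ of $B$ and all lists $E_1,\dots,E_j$.

**Lemma 7.** *If $S_k$ holds, the lists are Siggers. If the lists are Siggers, the requirement of $S_k$ holds for $(c,a)$.*

*Proof.* Assume $S_k$. In $N_4(a')$, identify the pairs of elements that $S_k$ requires to have equal values. The first $k$ projections respect these identifications, so the quotient is a gadget. It has a new solution by $S_k$, and $(u,b)\mapsto(u,b,b,b,b)$ makes it an extension. Lemma 6 gives a retraction, which we regard as a morphism $w_B:N_4(a')\to B$.

By (U), any four retractions of an extension $J$ combine to a morphism $J\to N_4(a')$. Its composite with $w_B$ is again a retraction. Thus $w_B$ defines an idempotent operation on each list. Any three retractions combine to a morphism into $N_3(a')$, so this operation satisfies the Siggers identity. The relations of $B$ are preserved because $w_B$ is a homomorphism.

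Conversely, suppose the lists are Siggers. For each coherent pair choose a list as in (L). Given $(u,b_1,\dots,b_4)\in N_4(a)$, apply the operation of the list chosen for $(u,\{b_1,\dots,b_4\})$ to $g(u,b_1),\dots,g(u,b_4)$, and take the last coordinate. This defines a solution of trace $a'$ with the required identities. ∎

**Proof of Theorem 1(2).** Choose $(c,a)$ violating $S_k$. By Lemma 7 the lists are not Siggers.

Define a template $M$ whose domain is the product of all lists. Whenever $R$ is equality or a relation of $B$, and $R$ meets $E_1\times\dots\times E_j$, give $M$ the relation
$$\{(v_1,\dots,v_j):(v_1[E_1],\dots,v_j[E_j])\in R\}.$$
The equalities force polymorphisms of $M$ to act coordinatewise. The equalities with singleton lists force them to be idempotent. A Siggers polymorphism would make the lists Siggers, so $\mathrm{CSP}(M)$ is NP-complete by (K2).

Take an instance of $\mathrm{CSP}(M)$. For each variable $x$ and list $E$, take a copy of a fixed extension defining $E$, with distinguished variable $x_E$. Glue all the copies along $B$. Translate each constraint into the corresponding constraint on the variables $x_E$, implementing equality by identification. Call the result $J$.

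For each $i$, the solutions $s_i$ of the pieces agree on $B$. They also satisfy the added constraints, because $R$ meets $E_1\times\dots\times E_j$ and the first $k$ coordinates are constant on each list. By (G), $J$ is an extension, and its solutions $s_1,\dots,s_k$ are known.

Retractions of $J$ induce solutions of the $M$-instance, and every such solution arises in this way. By Lemma 6, $J$ has more than $k$ solutions exactly when the $M$-instance is satisfiable. This proves the first two claims.

For the third, note that $|M|\ge2$ and first add $m$ isolated variables to the $M$-instance. If it is satisfiable, $J$ then has at least $m$ retractions, and these give distinct solutions. ∎

**Lemma 8 (rounding).** *Assume $S_k$. Let $(I,o)$ have solutions $s_1,\dots,s_k$ with traces $c_1,\dots,c_k$, and put $s=(s_1,\dots,s_k)$. Suppose $K$ is a 0-pseudo-solution with $K_{o_j}=\{a[j]\}$ for all $j$, and every $(s(z),K_z)$ is coherent for $(c,a)$. Then $I$ has a further solution.*

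*Proof.* At each variable $z$ apply $b\mapsto g(s(z),b)$. The image of $K$ has a certificate and consists of partial homomorphisms to $B$. By (L), its values at $z$ lie in a list $E_z$. By Lemma 7 the lists are Siggers, so they are algebras in $\mathcal V$.

Lemma 4 now gives a homomorphism $I\to B$. By idempotence it sends $o$ to the marks of $B$. Its last coordinate is a solution of trace $a'\notin\{c_1,\dots,c_k\}$. ∎

## 4. Making a pseudo-solution coherent

The next theorem does not assume $S_k$. Coherence in it refers to the template $P$, with one mark and one base solution. The variety $\mathcal V$ is unchanged.

**Theorem 9.** *Let $P$ be a template with at most $\lambda$ elements and arities at most $r$. Suppose an instance $I$ of $P$ has exactly one solution $s$, and has a 2-pseudo-solution other than $s$. Then there are a variable $x_0$, a value $a\ne s(x_0)$ and a 0-pseudo-solution $K$ such that $K_{x_0}=\{a\}$ and every $(s(z),K_z)$ is coherent for $(s(x_0),a)$.*

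Throughout the proof, at a variable $x$ we write $0$ both for $s(x)$ and for tuples consisting of that value.

### 4.1 Operations

For a system $G$ on $V$, define an instance $G^{(m)}$. Its variables, called *points*, are the tuples $(x;u_1,\dots,u_m)$ with $u_i\in G_x$. For each constraint $R(x_1,\dots,x_j)$ of $I$ and all $h_1,\dots,h_m\in G_{\{x_1,\dots,x_j\}}$, it has the constraint $R$ on the points $(x_i;h_1(x_i),\dots,h_m(x_i))$.

An $m$-ary *$G$-operation* is a solution of $G^{(m)}$ in $P$. We usually omit $x$ from the notation; every formula is evaluated over one variable at a time. The constant $0$ is a $G$-operation.

If $G$ contains the zero assignment, then every $G$-operation $g$ satisfies $g(0,\dots,0)=0$. Indeed, $x\mapsto g(x;0,\dots,0)$ is a solution of $I$, and $s$ is the only one.

For a 2-pseudo-solution $G$, let $g(G)$ be the image of $G^m$ under $g$, and let $\overline G$ be the union of all $g(G)$. By Lemma 3 these are 2-pseudo-solutions, and $\overline G$ contains $G$ and $0$. Substituting $G$-operations into a $\overline G$-operation gives a $G$-operation, so $\overline{\overline G}=\overline G$.

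Choose an inclusion-minimal nonzero 2-pseudo-solution $H$ with $\overline H=H$. From now on, *operation* means $H$-operation. Operations are closed under composition.

Let $X_m$ be the set of points of $H^{(m)}$. A *map* $X_m\to X_p$ is a $p$-tuple of $m$-ary operations. Its *support* is the set of points where it is nonzero. A *minimal support* is an inclusion-minimal support of a nonzero operation of the given arity. Permuting arguments preserves minimality.

**Lemma 10.** *Let $e$ and $h$ be nonzero operations. There are $q\ge1$ and a tuple $\gamma$ of $q$-ary $h(H)$-operations such that*
$$\Phi(Y_1,\dots,Y_q)=e\bigl(\gamma(h(Y_1),\dots,h(Y_q))\bigr)$$
*is a nonzero operation that vanishes wherever some $h(Y_i)$ vanishes.*

*Proof.* The system $\overline{h(H)}$ is nonzero, equals its own closure, and is contained in $H$. So it equals $H$. The entries of a point where $e\ne0$ are therefore values of $h(H)$-operations. After adding dummy arguments we obtain a nonzero $\Phi$.

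Take $q$ least. Substituting $0$ for one argument of $\gamma$ gives a tuple of $h(H)$-operations of smaller arity, so it makes $\Phi$ zero. ∎

### 4.2 A minimal retract

An $n$-ary *minor* of $h$ is an operation $(y_1,\dots,y_n)\mapsto h(y_{i_1},\dots,y_{i_m})$. Let $n\ge1$ be least such that every nonzero operation has a nonzero $n$-ary minor. A point has at most $\lambda$ distinct entries, so $n\le\lambda$.

There is a nonzero $n$-ary operation that vanishes at all points with a repeated entry. For $n=1$, take the identity. For $n>1$, take a nonzero operation whose $(n-1)$-ary minors are all zero, and pass to a nonzero $n$-ary minor.

Inside the support of this operation choose a minimal support $Z\subseteq X_n$, and fix an operation $f$ with support $Z$. View points of $X_{nm}$ as $m$ *blocks* of length $n$ over one variable. Let $Z^m$ be the set of points all of whose blocks lie in $Z$.

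**Lemma 11.** *If a nonzero operation $h$ is supported in $Z^m$, then there are permutations $\pi_1,\dots,\pi_m$ of the $n$ coordinates, each preserving $Z$, such that $h(\pi_1y,\dots,\pi_my)$ has support $Z$.*

*Proof.* Take a nonzero $n$-ary minor $h(\pi_1y,\dots,\pi_my)$. Points of $Z$ have distinct entries, so each substitution $\pi_i$ is a permutation. Renaming the coordinates of $y$, assume $\pi_1=\mathrm{id}$. The support of the minor lies in each of the minimal supports $\pi_i^{-1}Z$, so it equals all of them. ∎

**Lemma 12.** *For every minimal support $W\subseteq Z^m$ there is a map $\varphi:X_{nm}\to X_n$ that sends $W$ into $Z$ and vanishes outside $W$.*

*Proof.* Let $h$ have support $W$, and apply Lemma 10 with $e=f$. The resulting $\Phi$ is supported in $Z^{mq}$. By Lemma 11 there are permutations $\Pi_1,\dots,\Pi_q$ of the $nm$ coordinates such that $\Psi(Y)=\Phi(\Pi_1Y,\dots,\Pi_qY)$ is nonzero. We may assume $\Pi_1=\mathrm{id}$.

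The support of $\Psi$ lies in the support of each $h\Pi_i$, and these supports are minimal. Hence all of them equal $W$. Put $\varphi=\gamma(h\Pi_1,\dots,h\Pi_q)$. It vanishes outside $W$, and $f\varphi=\Psi$ is nonzero throughout $W$. ∎

By the case $W=Z$, the maps $X_n\to X_n$ that send $Z$ into $Z$ and vanish elsewhere form a nonempty finite semigroup. Choose an element $\varepsilon$ with $\varepsilon^2=\varepsilon$ and with smallest image.

Let $T$ be the image of the system $H^n$ under $\varepsilon$. It is 2-consistent, its nonzero points lie in $Z$, and $|T_x|\le\lambda^\lambda$. The $T$-operations are exactly the restrictions of operations, since we can precompose with $\varepsilon$ in each block.

An *internal operation* is an $n$-tuple of $T$-operations with values in $T$. Internal operations preserve every $T_U$ and are closed under composition.

**Lemma 13.** *A nonzero unary $T$-operation is nonzero at every nonzero point. A nonzero unary internal operation is a permutation, and its inverse is internal.*

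*Proof.* If $g$ is a nonzero unary $T$-operation, then the support of $g\varepsilon$ lies in $Z$ and hence equals $Z$.

If $\alpha$ is nonzero, unary and internal, then $\alpha\varepsilon$ therefore belongs to the semigroup. Its idempotent power has image inside that of $\varepsilon$, so the two images are equal. Thus $\alpha$ is onto, and its inverse is one of its powers. ∎

Fix a nonzero point $t_0$ of $T$, over a variable $x_0$. Put
$$a=f(t_0)\neq0,\qquad G=T|(x_0\mapsto t_0).$$
The system $G$ is 1-consistent. Every gadget below has base solution $0$ and is marked at a point $(t_0,\dots,t_0)$.

### 4.3 First case: some nonzero operation is supported in $Z^m$ with $m\ge2$

Consider any $m\ge1$ for which $Z^m$ contains a minimal support. By Lemma 11, it contains a minimal support $W_m$ that includes $(t,\dots,t)$ for every $t\in Z$. Lemma 12, followed by $\varepsilon$, gives a $T$-valued map $\rho_m$ with support $W_m$. By Lemma 13 we can compose with an internal permutation to obtain
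$$\rho_m(t,\dots,t)=t\quad\text{for all points }t\text{ of }T.$$

Using one such $m\ge2$, define $u\wedge v=\rho_m(u,v,\dots,v)$. This internal operation satisfies $u\wedge u=u$ and $u\wedge0=0\wedge u=0$. For every $m\ge1$, the operation $f(\varepsilon y_1\wedge\dots\wedge\varepsilon y_m)$, with any bracketing, is nonzero and supported in $Z^m$. So we can fix $W_m$ and $\rho_m$ for every $m$.

Let $\kappa:X_{nm}\to X_{nm'}$ be a *copying map*, meaning that each output block is a specified input block. The map $\rho_m\wedge(\rho_{m'}\kappa)$ is nonzero at $(t_0,\dots,t_0)$ and is supported in $W_m\cap\kappa^{-1}W_{m'}$. Minimality of $W_m$ gives $\kappa(W_m)\subseteq W_{m'}$. Two points with the same set of blocks are images of each other under copying maps. Hence:

**(∗)** Whether a point lies in $\bigcup_mW_m$ depends only on its set of blocks.

List all pairs $(z_i,t_i)$ with $t_i\in G_{z_i}$, for $i=1,\dots,m$, and put $G^i=G|(z_i\mapsto t_i)$. Let $K$ be the image of $G^1\times\dots\times G^m$ under $f\rho_m$. It is a 0-pseudo-solution with $K_{x_0}=\{a\}$.

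Fix a variable $z$. Let $p=|G_z|$, and let $v\in X_{np}$ be a point over $z$ whose blocks enumerate $G_z$. Form $J$ from $H^{(np)}$ by identifying each point outside $W_p$ with the zero point over the same variable. The solutions of $J$ are exactly the operations supported in $W_p$. By minimality, only the zero solution vanishes at $(t_0,\dots,t_0)$. So $J$ is a gadget.

Every tuple in $G^1_z\times\dots\times G^m_z$ has block set exactly $G_z$. Thus every $b\in K_z$ equals $f\rho_m\kappa(v)$ for a copying map $\kappa$ that uses all $p$ blocks. By (∗), the operation $\sigma=f\rho_m\kappa$ has support $W_p$. It is therefore a solution of $J$ with trace $a$ and $\sigma(v)=b$. This proves coherence.

### 4.4 Second case: there is no such operation

An *axis* consists of the points at which all arguments except one specified argument are zero. In this case we have:

**(A)** A $T$-operation that vanishes on all axes is zero.

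Otherwise, set as many arguments to zero as possible while keeping the operation nonzero. Some $m\ge2$ arguments remain, and the result vanishes whenever one of them is zero. Precomposing with $\varepsilon$ gives a nonzero operation supported in $Z^m$, a contradiction. Applied coordinatewise, (A) also holds for internal operations.

Suppose first that every $T$-operation vanishing at $(t_0,\dots,t_0)$ is zero. Then every $T^{(p)}$ is a gadget, and we take $K=f(G)$. Coherence at $z$ is witnessed by a point enumerating $T_z$ and the solutions $(u_1,\dots,u_p)\mapsto f(u_i)$.

So suppose that a nonzero $T$-operation $h$ vanishes at $(t_0,\dots,t_0)$. By Lemma 13 it vanishes on the whole diagonal.

**A subtraction.** Apply Lemma 10 to $e=f$ and to $h$ precomposed with $\varepsilon$. It gives a nonzero internal operation $\varepsilon\gamma(h(Y_1),\dots,h(Y_q))$ that vanishes on the diagonal. By (A) this operation is nonzero on some axis. Identify all the other arguments, and normalise using Lemma 13. We obtain an internal operation $d$ with
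$$d(u,0)=u,\qquad d(u,u)=0.$$

**A Maltsev quotient.** On $T_x$, write $u\sim v$ if
$$g(u,\bar b)=0\iff g(v,\bar b)=0$$
for all internal $g$ and all tuples $\bar b$ from $T_x$. This is a congruence for the internal operations. The class of $0$ is $\{0\}$, and $u\sim v$ implies $d(v,u)=0$.

If internal operations $\psi,\psi'$ agree on all axes, then $\psi(\bar u)\sim\psi'(\bar u)$ everywhere. To see this, let $g$ be internal and put $\chi=g(\psi(\bar u),\bar v)$ and $\chi'=g(\psi'(\bar u),\bar v)$. These agree on all axes, so $d(\chi,\chi')$ and $d(\chi',\chi)$ are zero by (A). Since $d(u,0)=u$, the operations $\chi$ and $\chi'$ vanish at the same points.

Let $\beta(u)=d(0,d(0,u))$. The binary operations $d(v,d(v,u))$ and $\beta(u)$ agree on both axes, so
$$d(v,d(v,u))\sim\beta(u)\quad\text{for all }u,v.$$
Taking $v=u$ gives $\beta(u)\sim u$. Thus $\beta$ is nonzero, and it is a permutation by Lemma 13. Define
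$$\mu(u,v,w)=d\bigl(w,d(v,\beta^{-1}u)\bigr).$$
Then
$$\mu(u,0,0)=u,\qquad \mu(u,v,v)\sim u,\qquad \mu(u,v,w)=w\ \text{ whenever }u\sim v.\tag{1}$$

So $\mu$ is Maltsev on each $T_x/{\sim}$. By (K3), applied to the product of these quotients, one term in $\mu$ is Siggers on all of them. With this term they belong to $\mathcal V$.

Apply Lemma 4 to the image of $G$ in the quotients. We obtain classes $C_z\subseteq T_z$, with $t_0\in C_{x_0}$, such that
$$T_U\cap\prod_{z\in U}C_z\neq\varnothing\quad\text{whenever }|U|\le r.\tag{2}$$

**A pseudo-solution inside the classes.** Order the variables as $z_1,\dots,z_m$, with $z_m=x_0$. Choose $b_i\in C_{z_i}$, with $b_m=t_0$, and put $T^i=T|(z_i\mapsto b_i)$.

At a variable $z$, define $\tau(u_1,\dots,u_m)$ for $u_i\in T^i_z$ as follows. Start with any $v_0\in C_z$, put $v_i=\mu(v_{i-1},u_i,u_i)$, and output $v_m$. By (1), every $v_i$ lies in $C_z$. At the step with $z_i=z$ we have $u_i=b_i\sim v_{i-1}$, so $v_i=b_i$. Hence the output does not depend on $v_0$.

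On a set $U$ of at most $r$ variables, (2) lets us choose the starting values to form a member of $T_U$. So $\tau$ sends $T^1_U\times\dots\times T^m_U$ into $T_U$. The image $K$ of $T^1\times\dots\times T^m$ under $f\tau$ is therefore a 0-pseudo-solution. It satisfies $K_{x_0}=\{a\}$ and $K_z\subseteq f(C_z)$.

**Coherence.** Fix $z$ and let $p=|C_z|$. Let $J$ be the substructure of $T^{(p)}$ induced on the points whose entries are all equivalent under $\sim$. By (1),
$$\rho(u_1,\dots,u_p)=\bigl(\mu(u_1,u_i,u_i)\bigr)_{i=1}^p$$
is a homomorphism $T^{(p)}\to J$ that is the identity on $J$. It sends the first axis to the diagonal, and all other axes to zero.

Let $\sigma$ be a solution of $J$ vanishing at $(t_0,\dots,t_0)$. By Lemma 13 it vanishes on the diagonal. So $\sigma\rho$ vanishes on all axes, and (A) gives $\sigma=0$. Thus $J$ is a gadget.

A point enumerating $C_z$, together with the solutions $(u_1,\dots,u_p)\mapsto f(u_i)$, witnesses coherence. This completes the proof of Theorem 9. ∎

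## 5. The algorithm: proof of Theorem 1(1)

Assume $S_k$. It suffices to solve $\mathrm{Exact}_k(A)$, and we may assume $V\ne\varnothing$.

> For each $o\in V^{k-1}$ and $b\in A^{k-1}$, compute the greatest 2-pseudo-solution $H^{o,b}$ that takes only the values $b$ on $o$. Accept if, for some $o$, exactly $k$ of the systems $H^{o,b}$ exist and each is a single assignment.

For $k=1$ this just tests whether the greatest 2-pseudo-solution is a single assignment. The running time is polynomial by Lemma 5.

Every solution $\sigma$ is contained in $H^{o,\sigma(o)}$, and a pseudo-solution consisting of a single assignment is a solution. So the algorithm accepts only instances with exactly $k$ solutions.

Conversely, let $I$ have exactly the solutions $s_1,\dots,s_k$, and put $s=(s_1,\dots,s_k)$. Choose $o\in V^{k-1}$ on which they are pairwise different. This is possible because, until all solutions are separated, one more variable can always split a class. It remains to show that a 2-pseudo-solution $H$ taking a single tuple $b$ on $o$ must be one of the $s_i$.

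**Step 1: $b=s_i(o)$ for some $i$.** Suppose $H\ne s_i$. Let $P$ be the power $A^k$ with a new unary relation $\{s(o_l)\}$ for each $l<k$. Add to $I$ the corresponding constraints on the variables $o_l$.

The resulting instance of $P$ has the unique solution $s$. It has a different 2-pseudo-solution, namely $s_1\times\dots\times H\times\dots\times s_k$ with $H$ in position $i$. Theorem 9 gives $x_0$, $a\in A^k$ and $K$.

Choose $j$ with $a[j]\neq s_j(x_0)$, and mark $I$ by $(o,x_0)$. The tuples
$$c_l=(s_l(o),s_l(x_0))\quad(1\le l\le k),\qquad a^*=(s_j(o),a[j])$$
are distinct. The $j$th coordinate $K'$ of $K$ is a 0-pseudo-solution over $A$, and it takes only the values $a^*$ on the marks.

We check that $K'$ is coherent. Let $J$ be a gadget over $P$ witnessing coherence of $(s(z),K_z)$. Add fresh variables $o'_1,\dots,o'_{k-1}$. Replace each occurrence of the $l$th new unary constraint by identifying its variable with $o'_l$. Mark the resulting $A$-instance $J'$ by $o'$ followed by the mark of $J$.

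Solutions of $J$ correspond to tuples $(\sigma_1,\dots,\sigma_k)$ of solutions of $J'$ with $\sigma_l(o')=s_l(o)$ for all $l$. Exactly one such tuple has the value $s(x_0)$ at the last mark. So each $c_l$ is the trace of exactly one solution, and $J'$ is a gadget for $c$. Taking $j$th coordinates shows that $(s(z),K'_z)$ is coherent for $(c,a^*)$.

Lemma 8 now gives a further solution of $I$, a contradiction.

**Step 2: $b$ differs from every $s_i(o)$.** Then $k\ge2$. Extend $o$ and $b$ to length $k$ by repeating an entry, and put $c_i=s_i(o)$. Form $H^{(m)}$ as in Section 4.1, now over $A$, and mark the unique points over $o$.

Each $s_i$ lifts to a solution of $H^{(m)}$ with trace $c_i$. If $g$ is any solution with that trace, then $g(H)$ is a 2-pseudo-solution taking only the values $s_i(o)$ on $o$. By Step 1 it equals $s_i$, so $g$ is that lift. Hence $H^{(m)}$ is a gadget.

Its $m$ projections have trace $b$. Taking $m=|H_z|$ shows that $(s(z),H_z)$ is coherent for $(c,b)$. Lemma 8 again gives a further solution, a contradiction.

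So the algorithm accepts $I$, and Theorem 1 is proved. ∎

## 6. The Galois connection for uniqueness quantification

A *upp-definition* is a primitive positive definition in which the free variables uniquely determine the quantified ones. Lagerkvist and Nordh [10, Section 5] asked for the corresponding notion of polymorphism. It comes from the same idea as the gadgets $N_n(a)$.

An $m$-ary *cascade* on a finite set $A$ is a sequence $f_1,\dots,f_t$ of partial operations such that $\operatorname{dom}f_1=A^m$ and, for each $j<t$, there is an index $i_j$ with
$$\operatorname{dom}f_{j+1}=\{u\in\operatorname{dom}f_j: f_j(u)=u[i_j]\}.$$
A cascade *preserves* a relation $R$ if every $f_j$ does. That is, $f_j$ applied coordinatewise to tuples of $R$ gives a tuple of $R$ whenever it is defined.

**Theorem 14.** *Let $\Gamma$ be any set of relations on $A$. A nonempty relation $R$ is upp-definable over $\Gamma$ if and only if every cascade preserving $\Gamma$ preserves $R$.*

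*Proof.* Let $\exists\bar y\,\varphi(\bar x,\bar y)$ be a upp-definition of $R$, and let a cascade preserve $\Gamma$. Take $m$ tuples of $R$ on which $f_j$ is defined, and extend them to solutions $\sigma_1,\dots,\sigma_m$ of $\varphi$.

We show by induction on $l\le j$ that $f_l(\sigma_1,\dots,\sigma_m)$ is defined. This holds for $l=1$. If it holds for $l<j$, the result is a solution of $\varphi$ that agrees with $\sigma_{i_l}$ on $\bar x$. By uniqueness it equals $\sigma_{i_l}$, so $f_{l+1}$ is defined too. Finally, $f_j(\sigma_1,\dots,\sigma_m)$ solves $\varphi$, so its restriction to $\bar x$ lies in $R$.

Conversely, write $R$ as a matrix with $m=|R|$ rows, and let $C\subseteq A^m$ be its set of columns. Start with $D=A^m$. Suppose some $\Gamma$-preserving $f:D\to A$ agrees with a projection on $C$ but not on all of $D$. Then record $f$ and shrink $D$ to the set where the two agree. Repeat until no such $f$ exists.

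At the end, each row of $R$ has exactly one $\Gamma$-preserving extension to $D$. Moreover, any $\Gamma$-preserving $f:D\to A$ can be appended to the recorded sequence to form a cascade, so it sends the columns to a row of $R$.

Take the conjunction of all $\Gamma$-atoms that hold on $D$ in the power $A^m$; finitely many suffice. Use the columns as free variables, with equalities for repeated columns, and quantify the rest. This is a upp-definition of $R$. ∎

For finite $\Gamma$, the construction also decides upp-definability.
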